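\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cl}{Claim}
\newtheorem{Lemma}{Lemma}
\newcommand{\M}{{\sf M}}
\newcommand{\nt}[1]{{\boldmath$#1$}}

\title{An elementary proof for matroid-reachability-based\\
limited packing of arborescences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"orsch, Peyrille and Szigeti characterized the digraphs that have a
matroid-reachability-based packing of at least $\ell$ and at most $\ell'$
arborescences, and deduced when the whole arc set decomposes into such a
packing. Their proof combines total dual integrality with an earlier packing
theorem. We give a short proof that needs neither. The roots are selected one
at a time by an averaging argument, and the arborescences are then grown one
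arc at a time. Both steps rest on the same submodular inequality.
\end{abstract}

\section{Introduction}

Packing arborescences is a classical topic of combinatorial optimization. It
begins with the theorem of Edmonds \cite{Ed}, by which a cut condition decides
whether a digraph has arc-disjoint spanning arborescences with given roots.
Kamiyama, Katoh and Takizawa \cite{KKT} extended this to arborescences that
only have to cover the vertices reachable from their roots. Following work of
Katoh and Tanigawa \cite{KT} on rooted trees, Durand de Gevigney, Nguyen and
Szigeti \cite{DNS} put a matroid on the roots and asked that each vertex be
reached by a basis. Kir\'aly \cite{Ki} united the two extensions in his theorem
on matroid-reachability-based packings, and Gao and Yang \cite{GY} showed that
his condition need only be checked on special sets, now called petals.

H\"orsch, Peyrille and Szigeti \cite{HPS} solved the problem in which the roots
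must be chosen among given candidates and their number must lie between $\ell$
and $\ell'$. This is their main result, Theorem~\ref{main} below. They pass to
an extended digraph, obtain a totally dual integral system from a theorem of
Frank \cite{Fr09}, apply the theorem of Edmonds and Giles \cite{EG}, and analyse
an extremal dual solution by complementary slackness. The arborescences are then
supplied by the theorem of Gao and Yang.

We prove Theorem~\ref{main} from the submodularity of the in-degree and rank
functions alone. The main point is the choice of the roots. For a set $T$ of
roots already chosen, we define a lower bound $\nu(T)$ on the number of roots
still needed, and we show that
\[
\sum_{s\in S-T}\nu(T+s)\ \le\ (|S-T|-1)\,\nu(T),
\]
where $S$ is the set of candidates. So, while $\nu$ is positive, some new root
decreases it. This replaces the whole polyhedral part of \cite{HPS}. When $\nu$
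has reached zero, a one-page argument grows the arborescences.

Both steps descend from a paper of Lov\'asz \cite{Lo}. The first follows the
pattern of his proof of the Lucchesi--Younger theorem \cite{LY}: uncross a
multiple packing, split it into ordinary packings, and find an element that all
optimal packings use. Here this pattern takes the place of Frank's theorems on
covering supermodular functions \cite{Fr79,Fr09}. The second step follows
Lov\'asz's proof of Edmonds' theorem, as adapted to matroids in
\cite{DNS,Ki,BKK}. That step is essentially known, and we prove it so that no
packing theorem has to be assumed.

\section{Definitions}

An {\it instance} consists of a digraph $D=(V,A)$, a multiset $S$ of vertices
and a matroid $\M$ on $S$ with rank function \nt{r}. We regard $S$ as a finite
set, each element of which is located at a vertex. For $T\subseteq S$ and
$Z\subseteq V$, \nt{T_Z} is the set of elements of $T$ located in $Z$. We write
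$v$ for $\{v\}$ and $T+s$ for $T\cup\{s\}$. The {\it span} of $F\subseteq S$ is
$\{s\in S: r(F+s)=r(F)\}$.
\medskip

For $U\subseteq A$ and $Z\subseteq V$, \nt{d^-_U(Z)} is the number of arcs of
$U$ entering $Z$, and \nt{P_Z} is the set of vertices from which some vertex of
$Z$ is reachable in $D$. An {\it atom} is the vertex set of a strongly connected
component of $D$. A set $Z\subseteq V$ is a {\it petal} if some atom $C$
satisfies
\[
Z\cap C\neq\emptyset,\qquad Z\subseteq P_C,\qquad d^-_A(Z-C)=0.
\]
Two atoms with these properties reach each other, so $C$ is unique; it is
{\it the atom of $Z$}. We call $Z\cap C$ the {\it core} and \nt{Z^\circ} $=Z-C$
the {\it stem} of $Z$. Two petals are {\it core-intersecting} if their cores
have a common vertex.
\medskip

A {\it biset} is a pair ${\sf X}=(X_O,X_I)$ with $X_I\subseteq X_O\subseteq V$,
and \nt{X_W} $=X_O-X_I$. As in \cite{HPS}, \nt{\mathcal X} consists of the
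bisets for which $X_O$ is a petal and $X_I$ is a non-empty subset of its core.
A set $\mathcal P\subseteq\mathcal X$ is {\it OW-laminar} if $X_O\subseteq X'_W$
or $X'_O\subseteq X_W$ whenever ${\sf X},{\sf X}'\in\mathcal P$ are distinct and
$X_O,X'_O$ are core-intersecting. For ${\sf X}\in\mathcal X$, let
\[
{\sf f}({\sf X})=r(S_{P_{X_I}})-r(S_{X_W})-d^-_A(X_O).
\]

A {\it packing with root set} $T\subseteq S$ consists of arc-disjoint
arborescences in $D$, one for each $t\in T$, rooted at the location of $t$. An
arborescence may be a single vertex. Let \nt{R_v} be the set of those $t\in T$
whose arborescence contains $v$. Note that $T_v\subseteq R_v\subseteq S_{P_v}$.
The packing is {\it $\M$-reachability-based} if $R_v$ is a basis of $S_{P_v}$
for every $v\in V$, and {\it $(\ell,\ell')$-limited} if $\ell\le|T|\le\ell'$.

\section{Submodularity on petals}

For $U\subseteq A$, a petal $Z$ and $F\subseteq S$, let
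\[
p_U(Z,F)=r(S_{P_Z})-r(F)-d^-_U(Z).
\]
This function is non-increasing in $F$. The following claim is our only tool.
Part (c) is a variant of \cite[Claim 4]{HPS}.

\begin{cl}\label{tool}
Let $Z$ be a petal.
\begin{itemize}
\item[(a)] If $v$ is in the core of $Z$, then $P_v=P_Z$. If $u\in Z^\circ$, then
$P_u\subseteq Z^\circ$. Every arc entering $Z$ has its head in the core.
\item[(b)] For every $v\in V$, $P_v$ is a petal whose core contains $v$, and no
arc enters $P_v$.
\item[(c)] If $Z$ and a petal $Z'$ are core-intersecting, then $Z$, $Z'$,
$Z\cap Z'$ and $Z\cup Z'$ are petals with the same atom, and for all
$U\subseteq A$ and $F,F'\subseteq S$,
\begin{equation}\label{super}
p_U(Z,F)+p_U(Z',F')\le p_U(Z\cap Z',F\cap F')+p_U(Z\cup Z',F\cup F').
\end{equation}
\end{itemize}
\end{cl}

\begin{proof}
(a) The atom of $Z$ is strongly connected, and no arc enters $Z^\circ$.

(b) Clearly no arc enters $P_v$. An arc from the atom $C$ containing $v$ to a
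vertex $u\in P_v$ forces $u\in C$. Hence no arc enters $P_v-C$.

(c) The atoms of $Z$ and $Z'$ meet, so they are equal. Sets that no arc enters
are closed under intersection and union, so $Z\cap Z'$ and $Z\cup Z'$ are petals
with this atom. The first term of $p_U$ is the same for the four petals, and $r$
and $d^-_U$ are submodular.
\end{proof}

\section{Packings in directed graphs}

\subsection{Matroid-reachability-based packing of arborescences}

We first recall the case in which every candidate must be a root. It will not be
used in the proofs.

\begin{thm}[Kir\'aly \cite{Ki}; in this form Gao, Yang \cite{GY}]\label{kiraly}
An instance $(D,S,\M)$ has an $\M$-reachability-based packing with root set $S$
if and only if every $S_v$ is independent and
\begin{equation}\label{petal}
d^-_A(Z)+r(S_Z)\ \ge\ r(S_{P_Z})\qquad\text{for every petal }Z.
\end{equation}
\end{thm}

The next theorem is the subject of this paper.

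\begin{thm}[H\"orsch, Peyrille, Szigeti {\cite[Theorem 14]{HPS}}]\label{main}
Let $\ell,\ell'\in\mathbb Z_+$. An instance $(D,S,\M)$ has an
$\M$-reachability-based $(\ell,\ell')$-limited packing if and only if
\eqref{petal} holds and
\begin{align}
\ell&\le\ell',\label{order}\\
\ell&\le\sum_{v\in V}r(S_v),\label{lower}\\
\sum_{{\sf X}\in\mathcal P}{\sf f}({\sf X})&\le\ell'
\qquad\text{for every OW-laminar }\mathcal P\subseteq\mathcal X.\label{upper}
\end{align}
\end{thm}

In \cite{HPS}, condition \eqref{petal} is written with bisets, and counts only
the arcs from $V-Z$ to the core of $Z$. By Claim~\ref{tool}(a), this is the same
condition. The decomposition theorem is a special case of Theorem~\ref{main}.

\begin{thm}[H\"orsch, Peyrille, Szigeti {\cite[Theorem 15]{HPS}}]\label{decomp}
An instance $(D,S,\M)$ has an $\M$-reachability-based packing that uses every
arc if and only if \eqref{petal} holds and \eqref{upper} holds with
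$\ell'=\sum_{v\in V}r(S_{P_v})-|A|$.
\end{thm}

\begin{cl}
Theorem~\ref{decomp} follows from Theorem~\ref{main}.
\end{cl}

\begin{proof}
An $\M$-reachability-based packing with root set $T$ has
$\sum_v r(S_{P_v})-|T|$ arcs, so it uses every arc exactly when $|T|=\ell'$.
Apply Theorem~\ref{main} with $\ell=\ell'$. For the sufficiency, note that
\eqref{upper} for $\mathcal P=\emptyset$ gives $\ell'\ge0$, and that summing
\eqref{petal} over the one-vertex petals gives \eqref{lower}.
\end{proof}

\subsection{The two steps of the new proof}

Call a set $T\subseteq S$ {\it ample} if
\[
d^-_A(Z)+r(T_Z\cup S_{Z^\circ})\ \ge\ r(S_{P_Z})\qquad\text{for every petal }Z.
\]
Thus \eqref{petal} says that $S$ is ample. The first step selects the roots.

\begin{thm}\label{select}
If an instance $(D,S,\M)$ and $\ell'\in\mathbb Z_+$ satisfy \eqref{petal} and
\eqref{upper}, then there is an ample set with at most $\ell'$ elements.
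\end{thm}

The second step grows the arborescences. For $T=S$ it is the sufficiency in
Theorem~\ref{kiraly}, for which another proof, by reduction to \cite{DNS}, can
be found in \cite{HS}.

\begin{thm}\label{grow}
Let $T$ be an ample set in an instance $(D,S,\M)$ such that every $T_v$ is
independent. Then there is an $\M$-reachability-based packing with root set $T$.
\end{thm}

\section{Proofs}

We prove the two steps and then combine them.

\subsection{Proof of Theorem \ref{select}}

A {\it demand} is a pair $Q=(Z,F)$, where $Z$ is a petal and
$S_{Z^\circ}\subseteq F\subseteq S_Z$. Its {\it value} is $p_A(Z,F)$ and its
{\it size} is $|Z|+|F|$. It {\it uses} the elements of $S_Z-F$, all of which are
located in the core of $Z$. We write $(Z,F)\le(Z',F')$ if $Z\subseteq Z'$ and
$F\subseteq F'$.

A {\it family} is a finite multiset of demands, and its value is the sum of the
values of its members. It is {\it laminar} if any two members with
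core-intersecting petals are comparable. It is a {\it $(T,m)$-family} if no
member uses an element of $T$ and each element of $S$ is used by at most $m$
members. For $T\subseteq S$, let
\[
\nu(T)=\text{the maximum value of a laminar $(T,1)$-family.}
\]
Call a demand {\it void} if it uses no element. By \eqref{petal}, a void demand
has value at most $0$, so deleting void members never lowers the value of a
family. Hence the maximum exists, and $\nu(S)=0$. Since the empty family is
allowed, $\nu(T)$ is a non-negative integer.

Demands correspond to petals of the extended digraph of \cite{HPS}, and the
first lemma is the translation into bisets made there.

\begin{Lemma}\label{start}
$\nu(\emptyset)\le\ell'$.
\end{Lemma}

\begin{proof}
Take a laminar $(\emptyset,1)$-family of value $\nu(\emptyset)$ without void
members. To each member $(Z,F)$ assign the biset ${\sf X}$ with $X_O=Z$ and
$X_I=\{v\in Z:S_v\not\subseteq F\}$. Then ${\sf X}\in\mathcal X$,
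$P_{X_I}=P_Z$ and $S_{X_W}\subseteq F$, so ${\sf f}({\sf X})\ge p_A(Z,F)$.

Consider two members with core-intersecting petals, say $(Z,F)\le(Z',F')$, and
their bisets ${\sf X}$ and ${\sf X}'$. An element of $S_Z-F'$ would be used by
both members. Hence $S_Z\subseteq F'$, which gives $X_O\subseteq X'_W$. So the
bisets are distinct and form an OW-laminar set, and \eqref{upper} applies.
\end{proof}

\begin{Lemma}\label{split}
For $m\in\mathbb Z_+$, every $(T,m)$-family has value at most $m\,\nu(T)$.
\end{Lemma}

\begin{proof}
If two members $(Z,F)$ and $(Z',F')$ with core-intersecting petals are
incomparable, replace them by $(Z\cap Z',F\cap F')$ and $(Z\cup Z',F\cup F')$.
By Claim~\ref{tool}(c), these are demands and the value does not decrease. Each
element is used as often as before. The number of members is unchanged and the
sum of their squared sizes increases, so this process stops. We may therefore
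assume that the family is laminar, and also that it has no void members.

List the members $Q_i=(Z_i,F_i)$ in order of non-increasing size. Say that two
members {\it conflict} if they use a common element; their petals are then
core-intersecting. We show that each $Q_j$ conflicts with fewer than $m$ earlier
members. As $Q_j$ is not void, $m\ge1$, so we may assume that there is a first
earlier member $Q_h$ in conflict with $Q_j$. Let $s$ be used by both. Suppose
that $Q_i$ also conflicts with $Q_j$, where $h<i<j$. By laminarity, $Q_j\le Q_i$
and $Q_j\le Q_h$. Thus the cores of $Z_i$ and $Z_h$ both contain the core of
$Z_j$, and so $Q_j\le Q_i\le Q_h$. Now $s\in S_{Z_j}\subseteq S_{Z_i}$ and
$s\notin F_h\supseteq F_i$, that is, $Q_i$ uses $s$. Hence $Q_j$ and all earlier
members in conflict with it use $s$, and there are at most $m-1$ of the latter.

We can thus colour the members greedily with $m$ colours so that conflicting
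members get different colours. Each colour class is a laminar $(T,1)$-family,
and so has value at most $\nu(T)$.
\end{proof}

\begin{Lemma}\label{drop}
If $\nu(T)>0$, then $\nu(T+s)<\nu(T)$ for some $s\in S-T$.
\end{Lemma}

\begin{proof}
Let $n=|S-T|$. Since $\nu(S)=0$, we have $n\ge1$. For each $s\in S-T$, take a
$(T+s,1)$-family of value $\nu(T+s)$. Every element of $S-T$ is unused in at
least one of these $n$ families, so their union, with multiplicities, is a
$(T,n-1)$-family. By Lemma~\ref{split},
\[
\sum_{s\in S-T}\nu(T+s)\ \le\ (n-1)\,\nu(T)\ <\ n\,\nu(T).\qedhere
\]
\end{proof}

Start from the empty set and add elements by Lemma~\ref{drop} as long as $\nu$
is positive. By Lemma~\ref{start}, we reach a set $T$ with $|T|\le\ell'$ and
$\nu(T)=0$. For every petal $Z$, the demand $(Z,T_Z\cup S_{Z^\circ})$ is by
itself a laminar $(T,1)$-family, so its value is at most $0$. This says that $T$
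is ample.\qed

\subsection{Proof of Theorem \ref{grow}}

Given a packing with root set $T$, let \nt{U} be the set of arcs that it does
not use, and for a petal $Z$ let
\[
F_Z=S_{Z^\circ}\cup\bigcup_{v\in Z}R_v.
\]
Call the packing {\it safe} if every $R_v$ is independent and $p_U(Z,F_Z)\le0$
for every petal $Z$. By assumption, the packing without arcs is safe. Fix a safe
packing with as many arcs as possible. Call a petal $Z$ {\it critical} if
$p_U(Z,F_Z)=0$ and $|R_v|<r(F_Z)$ for some $v$ in the core of $Z$.

No arc enters the petal $P_u$, and $F_{P_u}\subseteq S_{P_u}$. So safety gives
$p_U(P_u,F_{P_u})=0$ and $r(F_{P_u})=r(S_{P_u})$ for every $u\in V$.
Consequently,
\begin{equation}\label{done}
\text{if $P_u$ is not critical, then $R_u$ is a basis of $S_{P_u}$.}
\end{equation}
It remains to show that no petal is critical. Suppose otherwise. Let $Z$ be an
inclusionwise minimal critical petal, and let $v$ be a vertex of its core with
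$|R_v|<r(F_Z)$. We find an arc to add, and show that its failure yields a
smaller critical petal.
\medskip

Let $H$ be the span of $R_v$, and let $Y=\{u\in Z:R_u\subseteq H\}$, so that
$v\in Y$. Consider $u\in Y\cap Z^\circ$. Since
$P_u\subseteq Z^\circ\subsetneq Z$, the minimality of $Z$ and \eqref{done} give
$S_{P_u}\subseteq H$. Then $R_w\subseteq S_{P_w}\subseteq H$ for all $w\in P_u$,
so $P_u\subseteq Y\cap Z^\circ$. It follows that $Y$ is a petal with the same
atom as $Z$, and that $F_Y\subseteq H$. Thus
\[
r(F_Y)\le|R_v|<r(F_Z)\qquad\text{and}\qquad p_U(Y,F_Y)\le0=p_U(Z,F_Z),
\]
whence $d^-_U(Y)>d^-_U(Z)$. So some arc $xy\in U$ enters $Y$ but not $Z$. Then
$x\in Z-Y$, and $y$ is in the core of $Y$, hence in that of $Z$. Choose
$t\in R_x-H$. As $R_y\subseteq H$, we have $t\notin R_y$, and $R_y+t$ is
independent.
\medskip

Add $xy$ to the arborescence of $t$. The new packing has more arcs, so it is not
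safe. As its sets $R_u$ are independent, the inequality fails for some petal
$Z'$. The set $F_{Z'}$ can only have grown, so $xy$ enters $Z'$. In the notation
of the old packing, the failure reads $p_U(Z',F_{Z'}+t)+1>0$. The vertex $y$ is
in the cores of both $Z$ and $Z'$, and $t\in R_x\subseteq F_Z$. By
\eqref{super}, the monotonicity of $r$ and safety,
\begin{align*}
0&\le p_U(Z,F_Z)+p_U(Z',F_{Z'}+t)\\
 &\le p_U(Z\cap Z',F_{Z\cap Z'}+t)+p_U(Z\cup Z',F_{Z\cup Z'})\\
 &\le p_U(Z\cap Z',F_{Z\cap Z'}+t)\ \le\ p_U(Z\cap Z',F_{Z\cap Z'})\ \le\ 0.
\end{align*}
Equality holds throughout. Hence $p_U(Z\cap Z',F_{Z\cap Z'})=0$ and
\[
r(F_{Z\cap Z'})=r(F_{Z\cap Z'}+t)\ge r(R_y+t)>|R_y|.
\]
So $Z\cap Z'$ is critical. Since $x\in Z-Z'$, this contradicts the minimality
of $Z$.\qed

\subsection{Proof of Theorem \ref{main}}

For the {\bf necessity}, take an $\M$-reachability-based packing with root set
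$T$, where $\ell\le|T|\le\ell'$. Then \eqref{order} holds. Each
$T_v\subseteq R_v$ is independent, which gives \eqref{lower}. Let $Z$ be a petal
and $v$ a vertex of its core. Exactly $r(S_{P_Z})$ arborescences contain $v$,
and each of them that is rooted outside $Z$ has an arc entering $Z$. Therefore
\begin{equation}\label{count}
|R_v\cap S_Z|\ \ge\ r(S_{P_Z})-d^-_A(Z).
\end{equation}
As $R_v$ is independent, \eqref{petal} follows. For ${\sf X}\in\mathcal X$,
apply \eqref{count} with $Z=X_O$ and $v\in X_I$. Its left side is at most
$|T_{X_I}|+r(S_{X_W})$, so ${\sf f}({\sf X})\le|T_{X_I}|$. In an OW-laminar set
the sets $X_I$ are pairwise disjoint, so summing gives \eqref{upper}.
\medskip

For the {\bf sufficiency}, Theorem~\ref{select} provides an ample set $T$ with
$|T|\le\ell'$. Replace each $T_v$ by a basis of $T_v$. This changes none of the
ranks $r(T_Z\cup S_{Z^\circ})$, so $T$ remains ample. While $|T|<\ell$,
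condition \eqref{lower} gives a vertex $v$ with $|T_v|<r(S_v)$, and we add to
$T$ an element of $S_v$ that keeps $T_v$ independent. The resulting set is
ample, and $\ell\le|T|\le\ell'$ by \eqref{order}. Theorem~\ref{grow} now gives
the required packing.\qed

\section{Algorithmic aspects}

It is shown in \cite{HPS} that the packing of Theorem~\ref{main} can be found in
polynomial time when $\M$ is given by a rank oracle. Our argument does not
replace that algorithm: Lemma~\ref{drop} shows that a suitable next root exists,
but gives no method for evaluating $\nu$.

\end{document}
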